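\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\Ec}{\mathcal E_\circ}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

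\title[A Galerkin proof for fluid-structure interactions with slip]
{A Galerkin proof of existence for fluid-structure interactions with slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of \v Ce\v s\'ik, Kampschulte and
Schwarzacher. It concerns a viscoelastic bulk solid that undergoes large
deformations in an incompressible Navier-Stokes fluid, with Navier slip or
full slip at the interface, and it asserts that weak solutions exist until
the first collision. We parametrize the velocities that satisfy the
incompressibility and impermeability constraints by a fixed linear space,
using an explicit formula. The Galerkin approximation then becomes an
ordinary differential equation that obeys the constraints and the energy
balance exactly, and a single passage to the limit suffices. No
regularization, time discretization, flow map or fixed point in the geometry
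is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions for a viscoelastic solid immersed in a
viscous incompressible fluid that may slip along its surface. Their existence
up to the first collision was established by \v Ce\v s\'ik, Kampschulte and
Schwarzacher \cite[Theorem 1.1]{CKS}, who extended the variational method that
Bene\v sov\'a, Kampschulte and Schwarzacher \cite{BKS} had developed for the
no-slip problem. The main difficulty is that velocities and test functions are
constrained through the normal of the unknown interface. We show that this
constraint can be solved explicitly. Once that is done, the theorem follows
from the Galerkin method and classical facts about a fixed Lipschitz domain.

Weak solutions with slip are also known for rigid bodies \cite{GH} and for thin
elastic structures \cite{MC,MR}. For plates and shells there is a long tradition
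of Galerkin bases adapted to the geometry by Piola transforms and solenoidal
extensions \cite{CDEG,LR}, and our construction descends from it. In those works
the geometry is first prescribed and regularized, and is then recovered by a
fixed point argument. In \cite{MS,M} fixed point arguments are carried out
already at the Galerkin level. Closest to our setting is the work of
M\^indril\u a and Roy \cite{MR} on shells with slip. There, as here, the Piola
transform calls for strong convergence of second derivatives of the deformation.

We use the model of \cite{CKS}. Let $d\ge2$ and $q>d$. The container
$\Omega\subset\R^d$ and the reference solid $Q\subset\R^d$ are nonempty bounded
open sets with Lipschitz boundary, and $\Omega$ is connected. The admissible
deformations form the set
\[
\mathcal E=\Big\{\eta\in W^{2,q}(Q;\R^d):\ \eta(Q)\subset\Omega,\
\det\nabla\eta>0,\ |\eta(Q)|=\int_Q\det\nabla\eta\,dx\Big\}.
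\]
Its subset of \emph{collision-free} deformations is
\[
\Ec=\big\{\eta\in W^{2,q}(Q;\R^d):\ \eta(\overline Q)\subset\Omega,\
\det\nabla\eta>0\text{ on }\overline Q,\ \eta\text{ is injective on }\overline Q\big\}.
\]
Thus contact with the rigid wall counts as a collision, as it does in \cite{BKS}
and \cite[Section 4.4]{CKS}. We write
$\Omega_\eta=\Omega\setminus\eta(\overline Q)$. At time $t$ the fluid fills
$\Omega(t)=\Omega_{\eta(t)}$, whose outer unit normal is $n$. The deformation
$\eta$, the fluid velocity $v$ and the pressure $\pi$ satisfy
\begin{align}
\rho_s\partial_{tt}\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)&=\rho_s f\circ\eta
&&\text{in }Q,\label{eq:solid}\\
\rho_f(\partial_tv+(\nabla v)v)=\dv\sigma_f+\rho_ff,\qquad \dv v&=0
&&\text{in }\Omega(t).
\end{align}
Here $\rho_s,\rho_f,\nu>0$ are constants, $\varepsilon v$ is the symmetric
gradient, and $\sigma_f=\nu\varepsilon v-\pi\Id$. The tractions of solid and
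fluid balance at the interface, and
\begin{equation}
(v-\partial_t\eta\circ\eta^{-1})\cdot n=0,\qquad
(\sigma_fn)_{\mathrm{tan}}=-a\,(v-\partial_t\eta\circ\eta^{-1})
\qquad\text{on }\partial\Omega(t).
\end{equation}
Expressions of the form $\phi\circ\eta^{-1}$ are always understood to be zero on
the wall $\partial\Omega$. The friction coefficient $a\ge0$ takes one constant
value on the interface and a possibly different one on the wall. Full slip is
the case $a=0$. The initial conditions are
\begin{equation}\label{eq:init}
\eta(0)=\eta_0,\qquad\partial_t\eta(0)=\eta_*,\qquad v(0)=v_0.
\end{equation}

We prove the following form of \cite[Theorem 1.1]{CKS}.

\begin{theorem}\label{thm:main}
Let $E$ and $R$ satisfy the assumptions of Section \ref{sec:assumptions}. Let
$\eta_0\in\Ec$, $\eta_*\in L^2(Q)$ and $v_0\in L^2(\Omega_{\eta_0})$. Let
$f\colon(0,\infty)\times\Omega\to\R^d$ be measurable, with
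$\int_0^T\|f(t)\|_{L^\infty}\,dt<\infty$ for all $T<\infty$.

Then there are $T^*\in(0,\infty]$ and a pair $(\eta,v)$ on $[0,T^*)$ that is a
weak solution of \eqref{eq:solid}--\eqref{eq:init} on $[0,T]$ for every $T<T^*$,
in the sense of Definition \ref{def:weak}. If $T^*<\infty$, then $T^*$ is the
time of the first collision: as $t\uparrow T^*$, $\eta(t)$ converges in
$C^1(\overline Q)$ to a deformation of finite energy that touches
$\partial\Omega$ or is not injective on $\overline Q$.
\end{theorem}

Definition \ref{def:weak} contains both the fluid-only and the coupled equation
of \cite[Definition 3.1]{CKS}; see Remark \ref{rem:compare}. The proof uses no
result from \cite{CKS} or \cite{BKS}.

Section \ref{sec:prelim} constructs the parametrization of the constraints.
Section \ref{sec:weak} states the weak formulation and moves it to a fixed
domain. Section \ref{sec:scheme} contains the Galerkin scheme and the proof of
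Theorem \ref{thm:main}.

\subsection{Assumptions on energy and dissipation}\label{sec:assumptions}

We keep the numbering of \cite{CKS}, write $H^1=W^{1,2}$, and omit target spaces
from the notation. The energy $E\colon W^{2,q}(Q)\to(-\infty,\infty]$ satisfies
the following.
\begin{enumerate}[label=(E.\arabic*)]
\item\label{E1} $E$ is bounded below, and $E(\eta)<\infty$ if
$\inf_Q\det\nabla\eta>0$.
\item\label{E2} On each sublevel set of $E$, $\det\nabla\eta$ has a positive
lower bound.
\item\label{E3} On each sublevel set of $E$, $\|\nabla^2\eta\|_{L^q}$ is bounded.
\item\label{E4} $E$ is weakly lower semicontinuous and strongly continuous.
\item\label{E5} $E$ has a G\^ateaux derivative $DE(\eta)\in W^{2,q}(Q)^*$ at each
$\eta\in\Ec$. It is bounded on sublevel sets, and
$\eta\mapsto DE(\eta)\langle\phi\rangle$ is strongly continuous in $W^{2,q}(Q)$
for each $\phi$.
\item\label{E6} Let $\eta_k,\eta\in\Ec$ with $\eta_k\wto\eta$ in $W^{2,q}(Q)$, and
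put $e_k=(DE(\eta_k)-DE(\eta))\langle\eta_k-\eta\rangle$. Then
$\liminf e_k\ge0$. If $\limsup e_k\le0$, then $\eta_k\to\eta$ in $W^{2,q}(Q)$.
\end{enumerate}
The dissipation $R\colon W^{2,q}(Q)\times H^1(Q)\to[0,\infty)$ satisfies the
following.
\begin{enumerate}[label=(R.\arabic*),start=2]
\item\label{R2} $R(\eta,\lambda b)=\lambda^2R(\eta,b)$ for $\lambda\in\R$.
\item\label{R3} For each $\epsilon>0$ there is $C$ such that
$\|b\|_{H^1}^2\le C(\|b\|_{L^2}^2+R(\eta,b))$ whenever $\eta\in\mathcal E$ and
$\det\nabla\eta>\epsilon$.
\item\label{R4} $R$ has a derivative $D_2R(\eta,b)\in H^1(Q)^*$ with respect to
$b$, which is bounded on bounded sets. If $\eta_k\wto\eta$ in $W^{2,q}(Q)$ and
$b_k\wto b$ in $H^1(Q)$, then
$D_2R(\eta_k,b_k)\langle\phi\rangle\to D_2R(\eta,b)\langle\phi\rangle$ for all
$\phi\in H^1(Q)$.
\end{enumerate}
All of this is assumed in \cite{CKS}. We do not need the non-convexity estimate
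(E.7), the semicontinuity assumption (R.1), or the smoothness of $\partial Q$
used there. After adding a constant we may suppose that $E\ge1$.
Differentiating \ref{R2} and using \ref{R4} gives
\begin{equation}\label{eq:R}
D_2R(\eta,b)\langle b\rangle=2R(\eta,b),\qquad
\|D_2R(\eta,b)\|_{(H^1)^*}\le C\|b\|_{H^1},
\end{equation}
with $C$ uniform for $\eta$ in bounded subsets of $W^{2,q}(Q)$.

\subsection{The approximation}

The proof in \cite{CKS} takes three successive limits: in a minimizing movement
step, in a time delay, and in a higher order regularization. It relies on flow
maps, Bogovskii operators that are uniform over varying domains, separate
approximations for two classes of test functions, and an Aubin-Lions argument
on moving domains. Here there is one level of approximation, organized as
follows.

\subsubsection*{Solving the constraints}
Near a collision-free configuration we pull the fluid back to a fixed domain, as
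in the arbitrary Lagrangian-Eulerian method; compare \cite{MC}. Formula
\eqref{eq:L} gives an isomorphism $L_\eta$ from a fixed space $Z$ onto the pairs
of solid and fluid velocities that are admissible for $\eta$.

\subsubsection*{The Galerkin system}
We look for velocities of the form $L_\eta\alpha$, with $\alpha$ in a
finite-dimensional subspace of $Z$. The unknowns $(\eta,\alpha)$ solve a closed
system of ordinary differential equations, like positions and quasi-velocities
in constrained mechanics. Since time is continuous, the chain rule gives the
energy balance although $E$ is not convex.

\subsubsection*{The limit}
The same operator $L_\eta$ supplies every test function we need. Compactness of
the velocities is proved at fixed times, in the spirit of \cite{LM,RS}. Strong
convergence of the deformations comes from the Minty argument, as in
\cite{BKS,CKS}.

\section{Preliminaries}\label{sec:prelim}

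\subsection{Classical tools}

Let $D\subset\R^d$ be a bounded open set with Lipschitz boundary. It has finitely
many components. We use the following facts.
\begin{enumerate}[label=(T.\arabic*)]
\item\label{T1} There is a linear extension operator that is bounded from
$W^{k,\varrho}(D)$ to $W^{k,\varrho}(\R^d)$ for all integers $k\ge0$ and all
$1\le\varrho\le\infty$ \cite[Chapter VI]{St}.
\item\label{T2} There is a linear operator $\mathcal B$, bounded from
$L^\varrho(D)$ to $W^{1,\varrho}_0(D)$ for all $1<\varrho<\infty$, such that
$\dv\mathcal Bg=g$ if $g$ has mean zero on each component of $D$ (Bogovskii; see
\cite[Section III.3]{Ga}).
\item\label{T3} Korn's inequality
$\|u\|_{H^1}\le C(\|u\|_{L^2}+\|\varepsilon u\|_{L^2})$ holds on $H^1(D)$ \cite{Ni}.
\item\label{T4} Every $z\in H^1(D)$ with $\dv z=0$ and $z\cdot n=0$ is an $L^2$
limit of divergence-free fields in $C_c^\infty(D)$
\cite[Chapter I, Theorem 1.4]{Te}.
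\item\label{T5} If $\Psi$ is an orientation-preserving $C^1$ diffeomorphism near
$\overline D$, then $\Psi(D)$ has Lipschitz boundary, and its vector surface
element $n\,dS$ pulls back to $(\operatorname{cof}\nabla\Psi)\,n\,dS$ \cite{HMT}.
\end{enumerate}
We fix $p\in(d,q)$ and define $s$ by $\frac1s=\frac12-\frac1p$, so that
$H^1(D)\subset L^s(D)$. In particular, the product of an $L^q$ function and an
$H^1$ function lies in $L^2$, and the elements of the Banach algebra $W^{1,q}(D)$
are multipliers on $H^1(D)$. The embedding $W^{2,q}(Q)\subset C^1(\overline Q)$
is compact, and the Gagliardo-Nirenberg inequality gives $\theta\in(0,1)$ with
\begin{equation}\label{eq:GN}
\|\phi\|_{C^1}\le C\|\phi\|_{L^2}^\theta\|\phi\|_{W^{2,q}}^{1-\theta}.
\end{equation}
Our convention for gradients is $(\nabla u)_{ij}=\partial_ju_i$.

\subsection{Moving domains}\label{sec:frame}

Fix $\bar\eta\in\Ec$. By \ref{T1} and the inverse function theorem, $\bar\eta$
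extends to a $C^1$ diffeomorphism near $\overline Q$ which, like its inverse, is
of class $W^{2,q}$. So $S=\bar\eta(Q)$ and $F=\Omega\setminus\overline S$ have
Lipschitz boundaries. Let $F_1,\dots,F_m$ be the components of $F$.

For a field $\phi$ on $Q$, extend $\phi\circ\bar\eta^{-1}$ from $S$ to $\R^d$ by
\ref{T1}, and multiply by a fixed cutoff in $C_c^\infty(\Omega)$ that equals $1$
on $\overline S$. Call the result $X\phi$. The linear operator $X$ is bounded in
$W^{2,q}$ and in every $W^{1,\varrho}$. For $\eta\in W^{2,q}(Q)$ put
\[
\Psi=\Psi_\eta=\mathrm{id}+X(\eta-\bar\eta),\qquad J=\det\nabla\Psi,\qquad
A=(\operatorname{cof}\nabla\Psi)^T.
\]
The Piola identity says that $\dv(A\zeta)=\tr(A\nabla\zeta)$ for
$\zeta\in H^1(F)$. We set
\[
g_\eta\phi=\dv(AX\phi)=\tr(A\nabla X\phi),\qquad
\ell_\eta\phi=\Big(\int_{F_j}g_\eta\phi\,dx\Big)_{j=1}^m\in\R^m.
\]
The vector $\ell_\eta\phi$ lists the rates at which the solid velocity $\phi$
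changes the volumes of the fluid components.

\begin{lemma}[Close deformations]\label{lem:frame}
There are $r>0$ and a linear map $\Theta\colon\R^m\to W^{2,q}(Q)$ such that the
following holds for all $\eta$ in
\[
\UU=\{\eta\in W^{2,q}(Q):\|\eta-\bar\eta\|_{C^1}<3r\}.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Psi$ is a $C^1$ diffeomorphism of $\R^d$ with
$|\nabla\Psi-\Id|\le\frac12$ in operator norm. Moreover
$\eta=\Psi\circ\bar\eta\in\Ec$ and $\Psi(F)=\Omega_\eta$.
\item Let $\varepsilon_\eta u$ be the symmetric part of
$\nabla u(\nabla\Psi)^{-1}$. Then
$\|u\|_{H^1}\le C(\|u\|_{L^2}+\|\varepsilon_\eta u\|_{L^2})$ on $H^1(F)$, with $C$
independent of $\eta$.
\item The $m\times m$ matrix $\ell_\eta\Theta$ satisfies
$|\ell_\eta\Theta-\Id|\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\nabla\Psi-\Id|\le Cr$. For small $r$, the map $\Psi$ is the identity
plus a contraction, and hence a diffeomorphism of $\R^d$. It fixes the
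complement of $\Omega$ pointwise, and $\Psi\circ\bar\eta=\eta$ by construction.
This gives (i). Claim (ii) follows for small $r$ from \ref{T3}, because
$|\varepsilon_\eta u-\varepsilon u|\le Cr|\nabla u|$.

For (iii) we show that $\ell_{\bar\eta}\colon W^{2,q}(Q)\to\R^m$ is onto. Let $c$
be orthogonal to its range, and let $\vartheta\in C_c^\infty(\Omega;\R^d)$. The
fields $\vartheta$ and $X(\vartheta\circ\bar\eta)$ agree on $\partial F$, so
\[
0=c\cdot\ell_{\bar\eta}(\vartheta\circ\bar\eta)=\sum_jc_j\int_{F_j}\dv\vartheta\,dx.
\]
Thus $\sum_jc_j\mathbf 1_{F_j}$ is a.e.\ constant in the connected set $\Omega$.
It vanishes on $S$, so $c=0$. Now take for $\Theta$ a right inverse of
$\ell_{\bar\eta}$, and decrease $r$.
\end{proof}

\subsection{Admissible velocities}

We work with pairs consisting of a field on $Q$ and a field on $F$, in the spaces
$\WW\subset\VV\subset\GG\subset\HH$ given by
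\begin{align*}
\WW&=W^{2,q}(Q)\times W^{1,q}(F),&\VV&=H^1(Q)\times H^1(F),\\
\GG&=H^1(Q)\times L^2(F),&\HH&=L^2(Q)\times L^2(F).
\end{align*}
For $\eta\in\UU$, a pair $(\psi,\zeta)\in\VV$ is called \emph{$\eta$-admissible} if
\begin{equation}\label{eq:adm}
\dv(A\zeta)=\tr(A\nabla\zeta)=0\ \text{ in }F,\qquad
A(\zeta-X\psi)\cdot n=0\ \text{ on }\partial F.
\end{equation}
Equivalently, $A(\zeta-X\psi)$ has zero normal trace and divergence
$-g_\eta\psi$. Our parameter space is the closed subspace $Z=Z^s\times Z^f$ of
$\WW$, where
\[
Z^s=\{\phi\in W^{2,q}(Q):\ell_{\bar\eta}\phi=0\},\qquad
Z^f=\{z\in W^{1,q}(F):\dv z=0,\ z\cdot n=0\text{ on }\partial F\}.
\]
Let $P_\eta=\Id-\Theta(\ell_\eta\Theta)^{-1}\ell_\eta$, and write
$\bar P=P_{\bar\eta}$. The operator $P_\eta$ projects onto $\ker\ell_\eta$ along
the range of $\Theta$. Hence $P_\eta\bar P=P_\eta$ and $\bar PP_\eta=\bar P$, and
\begin{equation}\label{eq:P}
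\|P_\eta\phi-\phi\|_{W^{2,q}}\le C\|\phi\|_{H^1}.
\end{equation}
With the operator $\mathcal B$ of the fixed set $F$, define
\begin{equation}\label{eq:L}
\begin{aligned}
L_\eta(\phi,z)&=\big(P_\eta\phi,\ XP_\eta\phi+A^{-1}(z-\mathcal Bg_\eta P_\eta\phi)\big),\\
K_\eta(\psi,\zeta)&=\big(\bar P\psi,\ A(\zeta-X\psi)+\mathcal Bg_\eta\psi\big).
\end{aligned}
\end{equation}
The slip is carried by $z$, whose tangential trace is unrestricted.

\begin{proposition}[Parametrization of the constraints]\label{prop:L}
For $\eta\in\UU$, the operator $L_\eta$ maps $Z$ bijectively onto the
$\eta$-admissible pairs in $\WW$, with inverse $K_\eta$. The map
$\eta\mapsto L_\eta\in\mathcal L(\WW)$ is of class $C^1$ on the open set
$\UU\subset W^{2,q}(Q)$.

Let $M$ stand for $L$ or $K$, and let $\eta,\eta'$ range over a
$W^{2,q}$-bounded subset of $\UU$. Then $M_\eta$ is uniformly bounded on each of
$\GG$, $\VV$ and $\WW$, and
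\begin{equation}\label{eq:Lip}
\|(M_\eta-M_{\eta'})W\|_\GG\le C\|\eta-\eta'\|_{H^1}\|W\|_\WW.
\end{equation}
\end{proposition}

\begin{proof}
The matrices $A$ and $A^{-1}=J^{-1}\nabla\Psi$ depend smoothly on $\eta\in\UU$ as
elements of the algebra $W^{1,q}(F)$, and they are bounded there when $\eta$ is
bounded in $W^{2,q}(Q)$. They are multipliers on $L^2$, $H^1$ and $W^{1,q}$. The
operator $\mathcal Bg_\eta$ is bounded from $W^{1,\varrho}(Q)$ to
$W^{1,\varrho}_0(F)$ for $\varrho\in\{2,q\}$. With \eqref{eq:P}, this proves the
boundedness and the $C^1$ dependence.

Let $(\phi,z)\in Z$ and $(\psi,\zeta)=L_\eta(\phi,z)$. Since $\ell_\eta\psi=0$, the
field $A(\zeta-X\psi)=z-\mathcal Bg_\eta\psi$ has divergence $-g_\eta\psi$ and
zero normal trace. So $(\psi,\zeta)$ is admissible, and
$K_\eta(\psi,\zeta)=(\bar PP_\eta\phi,z)=(\phi,z)$. Conversely, let
$(\psi,\zeta)\in\WW$ be admissible. The divergence theorem for $A(\zeta-X\psi)$ on
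each $F_j$ gives $\ell_\eta\psi=0$. Hence $K_\eta(\psi,\zeta)\in Z$ and
$P_\eta\bar P\psi=\psi$, and so $L_\eta K_\eta(\psi,\zeta)=(\psi,\zeta)$.

Finally put $\delta=\|\eta-\eta'\|_{H^1}$, and let $A'$ belong to $\eta'$. On the
set $|\nabla\Psi-\Id|\le\frac12$, both $A$ and $A^{-1}$ are Lipschitz functions of
$\nabla\Psi$. Therefore
\begin{gather*}
\|A-A'\|_{L^2}+\|A^{-1}-(A')^{-1}\|_{L^2}\le C\delta,\\
\|(g_\eta-g_{\eta'})\phi\|_{L^2}+\|(P_\eta-P_{\eta'})\phi\|_{W^{2,q}}
\le C\delta\|\phi\|_{C^1}.
\end{gather*}
Replace $\eta$ by $\eta'$ in \eqref{eq:L}, one occurrence at a time. The
differences of $A$ and of $A^{-1}$ multiply fields that are bounded in
$W^{1,q}\subset L^\infty$ by $C\|W\|_\WW$. This gives \eqref{eq:Lip}.
\end{proof}

\subsection{Approximation of test functions}

Since $Z$ is separable, we can fix increasing finite-dimensional spaces
$Z_N=Z_N^s\times Z_N^f\subset Z$ whose union is dense in $Z$. For a compact
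interval $I$ let
\[
\TT=L^\infty(I;\WW)\cap H^1(I;\GG).
\]
Elements of $\TT$ are taken to be continuous in $\GG$. They are then weakly
continuous in $\WW$, so their $\WW$ bound holds at every time.

\begin{lemma}[Time-dependent test functions]\label{lem:test}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\eta\colon I\to\UU$ with $(\eta,0)\in\TT$. Then $L_\eta$ and $K_\eta$,
applied at each time, are bounded operators on $\TT$. Their norms are bounded in
terms of $\|(\eta,0)\|_\TT$.
\item Let $\beta\in\TT$ take values in $Z$. Then there are
$\beta^N\in C^1(I;Z_N)$ that are bounded in $\TT$ and converge to $\beta$ in
$L^2(I;\WW)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Proposition \ref{prop:L} gives the bound in $L^\infty(I;\WW)$ and, for $t'<t$,
\[
\|M_{\eta(t)}W(t)-M_{\eta(t')}W(t')\|_\GG\le C\int_{t'}^t
\big(\|\partial_t\eta\|_{H^1}\|W\|_{L^\infty(I;\WW)}+\|\partial_tW\|_\GG\big).
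\]
The integrand lies in $L^2(I)$ and $\GG$ is a Hilbert space, so the bound in
$H^1(I;\GG)$ follows.

(ii) Reflection and mollification in time give approximations in $C^1(I;Z)$ that
are bounded in $\TT$ and converge in $L^2(I;\WW)$. Moreover
$\bigcup_NC^1(I;Z_N)$ is dense in $C^1(I;Z)$: approximate the initial value by an
element of $\bigcup_NZ_N$, approximate the derivative by a piecewise affine
function with values in $\bigcup_NZ_N$, and integrate. Now take a diagonal
sequence, repeating terms where necessary.
\end{proof}

\section{Weak formulation}\label{sec:weak}

\subsection{Formulation on the moving domain}

Let $I=[t_0,t_1]$, and let $\langle\cdot,\cdot\rangle_D$ denote the $L^2$ product
on $D$. For $\eta\in\Ec$, $\phi\in H^1(Q)$ and $\xi\in H^1(\Omega_\eta)$, consider
the constraints
\begin{equation}\label{eq:constraint}
\dv\xi=0\ \text{ in }\Omega_\eta,\qquad
(\xi-\phi\circ\eta^{-1})\cdot n=0\ \text{ on }\partial\Omega_\eta.
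\end{equation}

A \emph{motion} on $I$ is a pair $(\eta,v)$ with the following properties. The
deformation $\eta$ lies in $L^\infty(I;W^{2,q}(Q))\cap H^1(I;H^1(Q))$, and
$\eta(t)\in\Ec$ for all $t$. The velocity $v$ is measurable on the open set
$\Omega_I=\{(t,y):t_0<t<t_1,\ y\in\Omega(t)\}$, with
\[
\operatorname*{ess\,sup}_{t\in I}\|v(t)\|_{L^2(\Omega(t))}<\infty,\qquad
\nabla v\in L^2(\Omega_I).
\]
Finally, $(\partial_t\eta,v)$ satisfies \eqref{eq:constraint} at a.e.\ time.

A \emph{test pair} for the motion is a pair $(\phi,\xi)$ that satisfies
\eqref{eq:constraint} at a.e.\ time, where
$\phi\in L^\infty(I;W^{2,q}(Q))\cap H^1(I;H^1(Q))$ and
\[
\xi\in C(\overline{\Omega_I}),\qquad\partial_t\xi\in L^2(\Omega_I),\qquad
\operatorname*{ess\,sup}_{t\in I}\|\nabla\xi(t)\|_{L^q(\Omega(t))}<\infty.
\]
As in \cite{GH,MC,MR}, a test pair may jump tangentially across the interface.

A \emph{state} is a triple $\Sigma=(\eta,b,v)$ with $\eta\in\Ec$, $b\in L^2(Q)$ and
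$v\in L^2(\Omega_\eta)$. Its momentum and its energy are
\[
\Sigma\langle\phi,\xi\rangle=\rho_s\langle b,\phi\rangle_Q
+\rho_f\langle v,\xi\rangle_{\Omega_\eta},\qquad
\mathcal H(\Sigma)=E(\eta)+\frac{\rho_s}2\|b\|_{L^2}^2+\frac{\rho_f}2\|v\|_{L^2}^2.
\]

\begin{definition}[Weak solution]\label{def:weak}
A motion $(\eta,v)$ on $I$ \emph{leads from the state $\Sigma_0$ to the state
$\Sigma_1$} if $\eta(t_i)$ is the deformation of $\Sigma_i$ for $i=0,1$, and every
test pair satisfies
\begin{equation}\label{eq:weak}
\begin{aligned}
&\int_I\Big(-\rho_s\langle\partial_t\eta,\partial_t\phi\rangle_Q
+DE(\eta)\langle\phi\rangle+D_2R(\eta,\partial_t\eta)\langle\phi\rangle
-\rho_s\langle f\circ\eta,\phi\rangle_Q\\
&\qquad-\rho_f\langle v,\partial_t\xi+(\nabla\xi)v\rangle_{\Omega(t)}
+\nu\langle\varepsilon v,\varepsilon\xi\rangle_{\Omega(t)}
-\rho_f\langle f,\xi\rangle_{\Omega(t)}\\
&\qquad+\langle a(v-\partial_t\eta\circ\eta^{-1}),
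\xi-\phi\circ\eta^{-1}\rangle_{\partial\Omega(t)}\Big)\,dt
=\Sigma_0\langle\phi(t_0),\xi(t_0)\rangle-\Sigma_1\langle\phi(t_1),\xi(t_1)\rangle.
\end{aligned}
\end{equation}
A motion on $[0,T]$ is a \emph{weak solution} of \eqref{eq:solid}--\eqref{eq:init}
if $\eta(0)=\eta_0$ and \eqref{eq:weak} holds with $\Sigma_0=(\eta_0,\eta_*,v_0)$
for all test pairs that vanish at time $T$, so that the last term drops out.
\end{definition}

\begin{remark}\label{rem:compare}
Take $\phi=0$ and let $\xi$ be smooth, divergence-free and tangential on
$\partial\Omega(t)$. Then \eqref{eq:weak} is the fluid-only equation of
\cite[Definition 3.1]{CKS}. Take instead $\phi=\xi\circ\eta$, where $\xi$ is smooth
on $[0,T]\times\overline\Omega$, divergence-free in $\Omega(t)$ and tangential on
$\partial\Omega$. Then the friction on the interface drops out, and
\eqref{eq:weak} is the coupled equation. As printed in \cite{CKS}, that equation
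has no wall term, which is our case $a=0$ on $\partial\Omega$. We read its solid
force as $f\circ\eta$, and its convective term with the same sign as in the
fluid-only equation, as the Navier-Stokes equations require.
\end{remark}

\subsection{Formulation on the fixed domain}

Let $\eta\in\UU$. For pairs $U=(b,u)$ and $W=(\phi,\zeta)$ define the mass,
convection and dissipation forms
\begin{align*}
\fm_\eta(U,W)&=\rho_s\int_Qb\cdot\phi\,dx+\rho_f\int_FJ\,u\cdot\zeta\,dx,\\
\fc_\eta(U,W)&=\rho_f\int_F(\nabla\zeta)^Tu\cdot A(u-Xb)\,dx,\\
\fd_\eta(U,W)&=D_2R(\eta,b)\langle\phi\rangle
+\nu\int_FJ\,\varepsilon_\eta u:\varepsilon_\eta\zeta\,dx
+\int_{\partial F}a\,|A^Tn|\,(u-Xb)\cdot(\zeta-X\phi)\,dS.
\end{align*}
The form $\fm_\eta$ is a scalar product on $\HH$, uniformly equivalent to the
usual one. For $\eta$ in a $W^{2,q}$-bounded subset of $\UU$ we have
\begin{gather}
|\fc_\eta(U,W)|\le C\|U\|_\HH\|U\|_\VV\|\nabla\zeta\|_{L^p},\qquad
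|\fd_\eta(U,W)|\le C\|U\|_\VV\|W\|_\VV,\label{eq:upper}\\
\fd_\eta(U,U)\ge0,\qquad
\|U\|_\VV^2\le C\big(\|U\|_\HH^2+\fd_\eta(U,U)\big).\label{eq:lower}
\end{gather}
Here \eqref{eq:upper} follows from $H^1\subset L^s$, the trace theorem and
\eqref{eq:R}, while \eqref{eq:lower} follows from \eqref{eq:R}, \ref{R3} and
Lemma \ref{lem:frame}.

Put $f_\eta=(f\circ\eta,f\circ\Psi)$ and
$\gamma(t)=(\rho_s|Q|+\rho_f|\Omega|)^{1/2}\|f(t)\|_{L^\infty}$, so that
$\fm_\eta(f_\eta,f_\eta)\le\gamma^2$. For a.e.\ $t$, the map
$\eta\mapsto f_\eta(t)\in\HH$ is continuous with respect to $C^1$ convergence in
$\UU$. This is clear if $f(t)\in C_c(\Omega)$. It follows in general by
approximation in $L^2(\Omega)$, because the Jacobians are uniformly bounded
below.

Given time-dependent $\eta$ and $U$, and end values $U_0,U_1\in\HH$, we collect
all terms of the equation except $DE$ in the linear functional
\begin{equation}\label{eq:Lambda}
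\begin{aligned}
\Lambda(W)={}&\fm_{\eta(t_1)}(U_1,W(t_1))-\fm_{\eta(t_0)}(U_0,W(t_0))\\
&+\int_I\big(\fd_\eta(U,W)-\fc_\eta(U,W)-\fm_\eta(U,\partial_tW)
-\fm_\eta(f_\eta,W)\big)\,dt.
\end{aligned}
\end{equation}

\begin{lemma}[Change of variables]\label{lem:change}
Let $\eta\colon I\to\UU$ with $(\eta,0)\in\TT$. Let
$U=(\partial_t\eta,u)\in L^\infty(I;\HH)\cap L^2(I;\VV)$ be $\eta$-admissible at
a.e.\ time, and let $U_i=(b_i,u_i)\in\HH$ for $i=0,1$. Suppose that
\begin{equation}\label{eq:fixed}
\Lambda(W)+\int_IDE(\eta)\langle\phi\rangle\,dt=0
\end{equation}
for all $W=(\phi,\zeta)\in\TT$ that are $\eta$-admissible at a.e.\ time. Then
$(\eta,u\circ\Psi^{-1})$ is a motion that leads from $\Sigma_0$ to $\Sigma_1$,
where $\Sigma_i=(\eta(t_i),b_i,u_i\circ\Psi_{\eta(t_i)}^{-1})$.
\end{lemma}

\begin{proof}
If $\zeta=\xi\circ\Psi$, then $\nabla\zeta=(\nabla\xi\circ\Psi)\nabla\Psi$. Since
$A=J(\nabla\Psi)^{-1}$, this gives
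$\varepsilon_\eta\zeta=(\varepsilon\xi)\circ\Psi$ and
$\tr(A\nabla\zeta)=J(\dv\xi)\circ\Psi$. On $\partial F$ we have
$\phi\circ\eta^{-1}\circ\Psi=X\phi$, and $n\,dS$ pulls back to $A^Tn\,dS$ by
\ref{T5}. So \eqref{eq:constraint} holds for $(\phi,\xi)$ exactly when
$(\phi,\zeta)$ is admissible. In particular, $\eta$ and $v=u\circ\Psi^{-1}$ form a
motion.

Let $(\phi,\xi)$ be a test pair, $\zeta=\xi\circ\Psi$ and $b=\partial_t\eta$. As
$\partial_t\Psi=Xb$, we have
\[
\partial_t\zeta=\partial_t\xi\circ\Psi+(\nabla\xi\circ\Psi)Xb.
\]
This is the chain rule if $\xi$ is smooth. In general it follows by mollifying
$\xi$ locally in $\Omega_I$, since composition with $\Psi$ preserves local $L^2$
convergence. The right-hand side lies in $L^2(I;L^2(F))$, because
$\nabla\xi\circ\Psi\in L^\infty(I;L^q)$ and $Xb\in L^2(I;H^1)$. Thus
$W=(\phi,\zeta)\in\TT$, and
\[
J\,\big(\partial_t\xi+(\nabla\xi)v\big)\circ\Psi
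=J\partial_t\zeta+\nabla\zeta\,A(u-Xb).
\]
The substitution $y=\Psi(t,x)$ now turns \eqref{eq:fixed} into \eqref{eq:weak}.
\end{proof}

\section{Galerkin existence scheme}\label{sec:scheme}

We first solve the problem for a short time, uniformly near a given
collision-free configuration.

\begin{theorem}[Local existence]\label{thm:local}
For all $\bar\eta\in\Ec$ and $H>0$ there are $r,\tau>0$ with the following
property. Let $I=[t_0,t_1]\subset[0,\infty)$ with $0<t_1-t_0\le\tau$, and let
$\Sigma_0=(\eta_0,b_0,v_0)$ be a state with
\[
\|\eta_0-\bar\eta\|_{C^1}<r,\qquad
\mathcal H(\Sigma_0)^{1/2}+\int_I\gamma\,dt\le H.
\]
Then some motion $(\eta,v)$ on $I$ leads from $\Sigma_0$ to a state $\Sigma_1$,
and the bound
\begin{equation}\label{eq:growth}
\mathcal H(\Sigma)^{1/2}\le\mathcal H(\Sigma_0)^{1/2}+\int_I\gamma\,dt
\end{equation}
holds for $\Sigma=\Sigma_1$ and, for a.e.\ $t\in I$, for
$\Sigma=(\eta(t),\partial_t\eta(t),v(t))$.
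\end{theorem}

The proof occupies Sections \ref{sec:ode}--\ref{sec:limit}. We take $r$ from
Lemma \ref{lem:frame} and put $U_0=(b_0,v_0\circ\Psi_{\eta_0})$.

\subsection{The finite-dimensional system}\label{sec:ode}

Let $Y_N=Z_N^s+\Theta(\R^m)$. Then $P_\eta Z_N^s\subset Y_N$ and
$\bar PY_N=Z_N^s$. We look for absolutely continuous functions
$\eta(t)\in\UU\cap(\eta_0+Y_N)$ and $\alpha(t)\in Z_N$ such that, with
$U=(b,u)=L_\eta\alpha$, we have $\partial_t\eta=b$ and
\begin{equation}\label{eq:ode}
\fm_\eta(\partial_tU,W)+\rho_f\int_F(g_\eta b)\,u\cdot\zeta\,dx
=\fc_\eta(U,W)-\fd_\eta(U,W)-DE(\eta)\langle\phi\rangle+\fm_\eta(f_\eta,W)
\end{equation}
for a.e.\ $t$ and all $W=(\phi,\zeta)\in L_{\eta(t)}Z_N$. We require that
$\eta(t_0)=\eta_0$ and that $U(t_0)$ is the $\fm_{\eta_0}$-orthogonal projection
of $U_0$ onto $L_{\eta_0}Z_N$.

Jacobi's formula gives $\partial_tJ=g_\eta b$. So if $W$ depends on time, the
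left-hand side of \eqref{eq:ode} equals
\begin{equation}\label{eq:product}
\frac d{dt}\fm_\eta(U,W)-\fm_\eta(U,\partial_tW).
\end{equation}

\begin{lemma}[Existence and energy estimates]\label{lem:ode}
There is $\tau>0$, depending on $\bar\eta$ and $H$ but not on $N$, $\Sigma_0$ or
$t_0$, such that this system has a solution $(\eta^N,U^N)$ on $I$ whenever
$t_1-t_0\le\tau$. It satisfies $\|\eta^N(t)-\bar\eta\|_{C^1}\le2r$ and
\begin{equation}\label{eq:energy}
\Big(E(\eta^N)+\tfrac12\fm_{\eta^N}(U^N,U^N)\Big)^{1/2}
\le\mathcal H(\Sigma_0)^{1/2}+\int_I\gamma\,dt\qquad\text{on }I.
\end{equation}
Moreover $U^N$ is bounded in $L^\infty(I;\HH)\cap L^2(I;\VV)$, and $(\eta^N,0)$ is
bounded in $\TT$.
\end{lemma}

\begin{proof}
We have $\partial_tU=L_\eta\partial_t\alpha+(L_\eta'[b])\alpha$, where $L'_\eta$ is
the derivative of $\eta\mapsto L_\eta$. The form
$\fm_\eta(L_\eta\cdot,L_\eta\cdot)$ is positive definite on $Z_N$, so
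\eqref{eq:ode} can be solved for $\partial_t\alpha$. By Proposition \ref{prop:L},
\ref{E5} and \ref{R4}, the resulting right-hand side is continuous in
$(\eta,\alpha)$. It is measurable in $t$ and, locally in $(\eta,\alpha)$, bounded
by $C(1+\gamma(t))$. Carath\'eodory's theorem gives a local solution. This
solution can be continued as long as $(\eta,\alpha)$ stays in a compact subset of
$(\UU\cap(\eta_0+Y_N))\times Z_N$.

The field $A(u-Xb)$ has zero normal trace and divergence $-g_\eta b$. Therefore
\[
\fc_\eta(U,U)=\frac{\rho_f}2\int_F\nabla|u|^2\cdot A(u-Xb)\,dx
=\frac{\rho_f}2\int_F(g_\eta b)|u|^2\,dx.
\]
Take $W=U$ in \eqref{eq:ode}, and put $h=E(\eta)+\frac12\fm_\eta(U,U)\ge1$. Using
$\partial_tJ=g_\eta b$, we obtain the energy balance
\begin{equation}\label{eq:balance}
\frac{dh}{dt}+\fd_\eta(U,U)=\fm_\eta(f_\eta,U)\le2\gamma\,h^{1/2}.
\end{equation}
Since $h(t_0)\le\mathcal H(\Sigma_0)$, this gives \eqref{eq:energy} for as long as
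the solution exists. By \ref{E3} and $\eta\in\UU$, it follows that
$\|\eta\|_{W^{2,q}}+\|U\|_\HH\le C$. Then \eqref{eq:GN} yields
\begin{equation}\label{eq:holder}
\|\eta(t)-\eta(t')\|_{C^1}\le C_0|t-t'|^\theta,
\end{equation}
where $C_0$ depends only on $\bar\eta$ and $H$.

Choose $\tau$ with $C_0\tau^\theta\le r$. Then $\eta$ stays in the compact subset
of $\UU\cap(\eta_0+Y_N)$ on which $\|\eta-\bar\eta\|_{C^1}\le2r$. There
$\fm_\eta(L_\eta\cdot,L_\eta\cdot)$ is uniformly positive definite on $Z_N$, so
$\alpha$ stays bounded as well. Hence the solution exists on all of $I$. The
bound in $L^2(I;\VV)$ follows from \eqref{eq:balance} and \eqref{eq:lower}, and it
includes the bound for $\partial_t\eta$ in $L^2(I;H^1)$.
\end{proof}

Let $\Lambda^N$ be the functional \eqref{eq:Lambda} formed with $\eta^N$, $U^N$ and
the end values $U_0$ and $U^N(t_1)$. Integrate \eqref{eq:ode} in time, using
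\eqref{eq:product} and the choice of $U^N(t_0)$. This gives
\begin{equation}\label{eq:galerkin}
\Lambda^N(W)+\int_IDE(\eta^N)\langle\phi\rangle\,dt=0
\qquad\text{for }W=(\phi,\zeta)=L_{\eta^N}\beta,\quad\beta\in H^1(I;Z_N).
\end{equation}

\subsection{Weak limit and compactness of the velocities}

By Lemma \ref{lem:ode}, \eqref{eq:holder} and the Arzel\`a-Ascoli theorem, a
subsequence satisfies
\begin{equation}\label{eq:conv}
\begin{aligned}
\eta^N&\to\eta&&\text{in }C(I;C^1(\overline Q)),&\qquad
\eta^N(t)&\wto\eta(t)&&\text{in }W^{2,q}(Q)\text{ for all }t,\\
U^N&\wto U&&\text{in }L^2(I;\VV),&
U^N(t_1)&\wto U_1&&\text{in }\HH.
\end{aligned}
\end{equation}
Write $U^N=(b^N,u^N)$ and $U=(b,u)$. Then $\eta(t)\in\UU$, $(\eta,0)\in\TT$,
$b=\partial_t\eta$ and $U\in L^\infty(I;\HH)$. The coefficients $J^N$, $A^N$ and
$(\nabla\Psi^N)^{-1}$ converge uniformly on $I\times\overline F$. So the linear
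conditions \eqref{eq:adm} pass to the limit, and $U$ is $\eta$-admissible at
a.e.\ time. From now on $\Lambda$ is formed with $\eta$, $U$, $U_0$ and $U_1$.

\begin{proposition}[Strong convergence of the velocities]\label{prop:velocity}
We have $U^N\to U$ in $L^2(I;\HH)$. For every $\phi\in L^\infty(I;H^1(Q))$, we have
$D_2R(\eta^N,b^N)\langle\phi\rangle\to D_2R(\eta,b)\langle\phi\rangle$ in $L^1(I)$.
\end{proposition}

\begin{proof}
\emph{Step 1: momenta.} Fix $\beta\in\bigcup_kZ_k$, and put $W^N=L_{\eta^N}\beta$
and $\mu^N=\fm_{\eta^N}(U^N,W^N)$. By Lemma \ref{lem:test}(i), $W^N$ is bounded in
$\TT$. By \eqref{eq:Lip}, it converges to $L_\eta\beta$ in $C(I;\GG)$. For large
$N$, \eqref{eq:ode}, \eqref{eq:product}, \eqref{eq:upper} and \ref{E5} give
\[
|\partial_t\mu^N|\le C\big(1+\gamma+\|U^N\|_\VV+\|\partial_tW^N\|_\GG\big).
\]
So the functions $\mu^N$ are bounded and equicontinuous. They converge weakly in
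$L^2(I)$ to $\fm_\eta(U,L_\eta\beta)$, and hence uniformly to a representative of
it. Consequently, for all $t$ outside one null set, $U(t)$ is admissible and
\begin{equation}\label{eq:momenta}
\fm_{\eta^N(t)}\big(U^N(t),L_{\eta^N(t)}\beta\big)\to
\fm_{\eta(t)}\big(U(t),L_{\eta(t)}\beta\big)
\end{equation}
for all $\beta$ in a countable dense subset of $Z$.

\emph{Step 2: fixed times.} We claim that for such $t$, every subsequence of
$U^N(t)$ that is bounded in $\VV$ converges weakly in $\VV$ to $U(t)$.

Let $U'$ be a weak limit point of such a subsequence. It is $\eta(t)$-admissible,
and so is $(\psi,w)=U'-U(t)$. By \eqref{eq:momenta} and Proposition \ref{prop:L},
$(\psi,w)$ is $\fm_{\eta(t)}$-orthogonal to every admissible pair in $\WW$. The
pairs $(\vartheta,0)$ with $\vartheta\in C_c^\infty(Q)$ are admissible, so
$\psi=0$. Then $Aw\in H^1(F)$ is divergence-free and has zero normal trace. By
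\ref{T4}, it is the $L^2$ limit of divergence-free fields $z_k\in C_c^\infty(F)$.
The pairs $(0,A^{-1}z_k)\in\WW$ are admissible, and therefore
\[
\int_FJ|w|^2\,dx=\lim_{k\to\infty}\int_FJ\,w\cdot A^{-1}z_k\,dx=0.
\]
This proves the claim.

\emph{Step 3: integration in time.} By \eqref{eq:R}, the functions
\[
\delta^N=\|U^N-U\|_\HH^2
+\big|D_2R(\eta^N,b^N)\langle\phi\rangle-D_2R(\eta,b)\langle\phi\rangle\big|
\]
are bounded in $L^2(I)$. Fix $\lambda>0$ and let
$I^N=\{t\in I:\|U^N(t)\|_\VV\le\lambda\}$. Step 2, the compact embedding
$\VV\subset\HH$ and \ref{R4} show that $\mathbf 1_{I^N}\delta^N\to0$ a.e. This
sequence is dominated by $C(1+\lambda+\|b\|_{H^1})$, so its integral tends to
zero. By Chebyshev's inequality, $|I\setminus I^N|\le C\lambda^{-2}$. The
Cauchy-Schwarz inequality now gives $\limsup_N\int_I\delta^N\,dt\le C/\lambda$,
and $\lambda$ was arbitrary.
\end{proof}

\subsection{\texorpdfstring{Passing to the limit $N\to\infty$}{Passing to the limit}}
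\label{sec:limit}

The next lemma is used twice, first for the Minty argument and then for the
equation itself.

\begin{lemma}[Convergence of the non-elastic terms]\label{lem:Lambda}
If $W^N$ is bounded in $\TT$ and $W^N\to W$ in $L^2(I;\VV)$, then
$\Lambda^N(W^N)\to\Lambda(W)$.
\end{lemma}

\begin{proof}
Write $W^N=(\phi^N,\zeta^N)$ and $W=(\phi,\zeta)$. By weak compactness,
$W\in\TT$ and $\partial_tW^N\wto\partial_tW$ in $L^2(I;\GG)$. By interpolation,
$W^N\to W$ in $C(I;\GG)$ and $\nabla\zeta^N\to\nabla\zeta$ in $L^2(I;L^p)$. Recall
that all geometric coefficients converge uniformly. We go through the terms of
\eqref{eq:Lambda}.

The end terms converge by \eqref{eq:conv}. The force term converges because
$f_{\eta^N}\to f_\eta$ in $L^1(I;\HH)$, by dominated convergence. The term
$\fm_{\eta^N}(U^N,\partial_tW^N)$ converges by Proposition \ref{prop:velocity}.

In $\fd$, the viscous and friction terms pair the weakly convergent $U^N$ with
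the strongly convergent $W^N$ in $L^2(I;\VV)$. In the term with $D_2R$, we replace
$\phi^N$ by $\phi$ using \eqref{eq:R}, and apply Proposition \ref{prop:velocity}.

For $\fc$, write
\[
(\nabla\zeta^N)^Tu^N-(\nabla\zeta)^Tu
=(\nabla\zeta^N)^T(u^N-u)+(\nabla\zeta^N-\nabla\zeta)^Tu.
\]
Since $\nabla\zeta^N$ is bounded in $L^\infty(I;L^p)$ and $u\in L^\infty(I;L^2)$,
this tends to zero in $L^2(I;L^{s'})$, where $\frac1{s'}=\frac12+\frac1p$. The
remaining factor $A^N(u^N-Xb^N)$ converges weakly to $A(u-Xb)$ in the dual space
$L^2(I;L^s)$.
\end{proof}

\begin{proposition}[Strong convergence of the deformations]\label{prop:minty}
Along a subsequence, $\eta^N(t)\to\eta(t)$ in $W^{2,q}(Q)$ for a.e.\ $t\in I$.
\end{proposition}

\begin{proof}
Let $\beta^N$ approximate $\beta=(\bar P(\eta-\eta_0),0)$ as in Lemma
\ref{lem:test}(ii), and put
\[
\omega^N=\big(\bar P(\eta^N-\eta_0),0\big)-\beta^N
=\big(\bar P(\eta^N-\eta),0\big)+(\beta-\beta^N).
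\]
The first expression shows that $\omega^N\in H^1(I;Z_N)$ and that $\omega^N$ is
bounded in $\TT$. The second shows that $\omega^N\to0$ in $L^2(I;\VV)$. So
$W^N=(\phi^N,\zeta^N)=L_{\eta^N}\omega^N$ may be used in \eqref{eq:galerkin}, is
bounded in $\TT$, and tends to zero in $L^2(I;\VV)$. Lemma \ref{lem:Lambda} gives
\[
\int_IDE(\eta^N)\langle\phi^N\rangle\,dt=-\Lambda^N(W^N)\to0.
\]
By $P_{\eta^N}\bar P=P_{\eta^N}$ and \eqref{eq:P},
\[
\|\phi^N-(\eta^N-\eta)\|_{W^{2,q}}\le C\|\eta^N-\eta\|_{H^1}
+C\|\beta-\beta^N\|_\WW\to0\qquad\text{in }L^2(I).
\]
By \eqref{eq:energy}, \ref{E4} and \ref{E5}, both $DE(\eta^N)$ and $DE(\eta)$ are
uniformly bounded. Also $DE(\eta)\langle\eta^N-\eta\rangle\to0$ at every time. It
follows that the uniformly bounded functions
\[
e^N=\big(DE(\eta^N)-DE(\eta)\big)\langle\eta^N-\eta\rangle
\]
satisfy $\int_Ie^N\,dt\to0$. By \ref{E6}, their negative parts tend to zero
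pointwise, and hence in $L^1(I)$. So $e^N\to0$ in $L^1(I)$, and a.e.\ along a
subsequence. The second part of \ref{E6} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $W=(\phi,\zeta)\in\TT$ be $\eta$-admissible at a.e.\ time. Then
$\beta=K_\eta W$ lies in $\TT$ and takes values in $Z$. Let $\beta^N$ be given by
Lemma \ref{lem:test}(ii), and put $W^N=(\phi^N,\zeta^N)=L_{\eta^N}\beta^N$. This
sequence is bounded in $\TT$. By Propositions \ref{prop:L} and \ref{prop:minty}
and dominated convergence,
\[
W^N-W=L_{\eta^N}(\beta^N-\beta)+(L_{\eta^N}-L_\eta)\beta\to0
\qquad\text{in }L^2(I;\WW).
\]
Insert $W^N$ in \eqref{eq:galerkin}. The first term converges to $\Lambda(W)$ by
Lemma \ref{lem:Lambda}. The second converges to
$\int_IDE(\eta)\langle\phi\rangle\,dt$ by Proposition \ref{prop:minty}, \ref{E5}
and dominated convergence. So \eqref{eq:fixed} holds, and Lemma \ref{lem:change}
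provides the motion and the state $\Sigma_1$.

We have $U^N(t_1)\wto U_1$ in $\HH$ and, along a subsequence, $U^N(t)\to U(t)$ in
$\HH$ for a.e.\ $t$. Hence \eqref{eq:growth} follows from \eqref{eq:energy} by
lower semicontinuity.
\end{proof}

\subsection{Continuation until the first collision}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By a \emph{step} from a state $\Sigma$ at time $t$ we mean a motion on an interval
$[t,t']$, with $0<t'-t\le1$, that leads from $\Sigma$ to some state and satisfies
the corresponding bounds \eqref{eq:growth}. Every state admits a step at every
time: apply Theorem \ref{thm:local} with $\bar\eta$ equal to its deformation.

Start from $t_0=0$ and $\Sigma_0=(\eta_0,\eta_*,v_0)$. Given $t_k$ and $\Sigma_k$,
choose a step whose length is at least half the supremum of the lengths of all
steps from $\Sigma_k$ at time $t_k$. Let it end at time $t_{k+1}$ in the state
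$\Sigma_{k+1}$. Put $T^*=\lim t_k$, and let $(\eta,v)$ be the concatenation of the
steps.

Let $T<T^*$. A test pair on $[0,T]$ that vanishes at time $T$ extends by zero to a
test pair on $[0,t_k]$, where $t_k>T$. Add up \eqref{eq:weak} over the first $k$
steps. The intermediate momenta cancel, so $(\eta,v)$ is a weak solution on
$[0,T]$.

Suppose that $T^*<\infty$, and put
$H=\mathcal H(\Sigma_0)^{1/2}+\int_0^{T^*+1}\gamma\,dt$. Iterating
\eqref{eq:growth} shows that the energy is at most $H^2$ at a.e.\ time, and that
\[
\mathcal H(\Sigma_k)^{1/2}+\int_{t_k}^{t_k+1}\gamma\,dt\le H
\qquad\text{for all }k.
\]
So $\eta$ is Lipschitz continuous on $[0,T^*)$ with values in $L^2(Q)$. It is
bounded in $W^{2,q}(Q)$, by \ref{E3} and the boundedness of $\Omega$. By
\eqref{eq:GN}, $\eta(t)$ converges in $C^1(\overline Q)$, and weakly in
$W^{2,q}(Q)$, to some $\bar\eta$ as $t\uparrow T^*$. By \ref{E4} and \ref{E2}, we
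have $E(\bar\eta)\le H^2$ and $\det\nabla\bar\eta>0$ on $\overline Q$.

If $\bar\eta$ belonged to $\Ec$, Theorem \ref{thm:local} would provide a step of
length $\min\{\tau,1\}$ from $\Sigma_k$ at time $t_k$ for all large $k$. Then
$t_{k+1}-t_k\ge\frac12\min\{\tau,1\}$ for these $k$, which contradicts
$T^*<\infty$. Hence $\bar\eta$ touches $\partial\Omega$ or is not injective on
$\overline Q$.
\end{proof}

\end{document}
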